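\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\newcommand{\h}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\Ma}{{\mathcal M}_a(r)}

\begin{document}
\title{\bf A short proof of the Schoen-type theorem for $H_{r+1}=0$ in $\h^n\times\R$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Elbert, Nelli and Santos characterized the $r$-catenoids of $\h^n\times\R$ among embedded hypersurfaces with two ends. We derive their theorem from one reflection argument, in vertical hyperplanes, with no barriers and no reflection in slices. We also reprove their rotational classification and their compact uniqueness theorem, the latter for the whole range of heights.
\end{abstract}

\section*{Introduction}

A hypersurface is called $r$-minimal when its curvature $H_{r+1}$ vanishes. This article concerns the Schoen-type theorem of Maria Fernanda Elbert, Barbara Nelli and Walcy Santos \cite[Theorem 3.2]{ENS}: a complete, connected, embedded $r$-minimal hypersurface of $\h^n\times\R$ with $H_{r+2}\neq0$, having two ends that are vertical graphs asymptotic to slices, is a rotational $r$-catenoid. We prove it under the same hypotheses (Theorem \ref{schoen}).

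The model for this result is Richard Schoen's characterization of the Euclidean catenoid \cite{S}. The minimal case in $\h^n\times\R$ is due to Barbara Nelli, Ricardo Sa Earp and Eric Toubiana \cite{NST}. The proof in \cite{ENS}, which is the only one we know for $r\geq1$, adapts that of \cite{NST} and has five stages:
\begin{enumerate}
\item[(1)] the hypersurface is confined to a slab, using as barriers the entire graphs of constant $H_{r+1}$ built in \cite{ES};
\item[(2)] Alexandrov reflection in slices, from above and from below, shows that it is a symmetric bigraph;
\item[(3)] Alexandrov reflection in vertical hyperplanes is applied to the bigraph;
\item[(4)] the middle section is shown to be a sphere, by an induction on the dimension \cite[Proposition 4.1]{NST};
\item[(5)] the upper half is compared with half a catenoid, by a second version of the maximum principle.
\end{enumerate}

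We show that stage (3) can be carried out on its own. In \cite[proof of Theorem 2.1]{NST}, vertical translations of the bigraph reduce the reflection to the middle section. Our observation is that the same idea works at two levels close to the asymptotic heights, beyond which the hypersurface is a graph by hypothesis. This reduces the reflection to a compact set (Lemma \ref{ends}), which both starts the process and excludes contact at infinity. Stage (2) is then unnecessary. All the resulting hyperplanes of symmetry contain one vertical line, so the whole hypersurface is rotational and stages (4) and (5) disappear as well. Stage (1) becomes a remark on the signs of the principal curvatures.

The reflection method is Alexandrov's \cite{A}. The tangency principle that it needs is due to Jorge Hounie and Maria Luiza Leite \cite{HL1} and, in Riemannian manifolds, to Francisco Fontenele and S\'ergio Silva \cite{FS}. We include a proof, so the only result on partial differential equations that we quote is Hopf's linear maximum principle.

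Section 1 contains the notation. In Section 2 we classify the rotational examples, and in Section 3 we prove the uniqueness results. The three theorems are numbered as in \cite{ENS}. Proposition \ref{minimum} and Theorem \ref{compact} concern the compact problem and settle the Question in \cite[Section 2]{ENS}; they play no role in the proof of Theorem \ref{schoen}.

\section{Preliminaries}

We write $(x,t)$ for the points of $\h^n\times\R$, $n\geq2$, with the product metric. The {\em slices} $\{t={\rm const}\}$ are totally geodesic. A {\em vertical hyperplane} is the product of a totally geodesic hyperplane of $\h^n$ with $\R$. The reflection in it is an isometry.

Hypersurfaces are smooth. Given a unit normal $N$, let $\kappa=(\kappa_1,\dots,\kappa_n)$ be the eigenvalues of the second fundamental form $\langle\nabla_XY,N\rangle$. Then $\binom njH_j=S_j(\kappa)$, where $S_j$ is the $j$-th elementary symmetric function. We set $S_0=1$, and $S_j=0$ if $j$ exceeds the number of variables. The conditions $H_{r+1}=0$ and $H_{r+2}\neq0$ do not depend on the choice of $N$.

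The hypothesis on the ends has the same meaning as in \cite[Section 3]{ENS}. An embedded hypersurface $M$ {\em has two ends, each a vertical graph whose asymptotic boundary is a copy of $\partial_\infty\h^n$}, if there is an open ball $B\subset\h^n$ such that $M\cap(\overline B\times\R)$ is compact and $M\setminus(B\times\R)$ consists of the graphs of two continuous functions $u_-<u_+$ on $\h^n\setminus B$, which tend to constants $h_-\leq h_+$ at infinity. Such an $M$ is a closed subset of $\h^n\times\R$.

We use Hopf's maximum principle in the following form \cite[Lemma 3.4 and Theorem 3.5]{GT}. {\em Let $w\geq0$ be $C^2$ on the closure of a smooth domain and solve a homogeneous, uniformly elliptic, linear equation of second order with bounded coefficients. If $w$ and $Dw$ vanish at an interior or boundary point, then $w$ vanishes near that point.} Since $w\geq0$, the sign of the zeroth order coefficient is irrelevant.

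\section{$r$-minimal rotational hypersurfaces}

Let $\rho$ be the distance to a fixed vertical axis, and set $q=\frac{n-r-1}{r+1}$. For the normal pointing towards the axis, the hypersurface $\rho=f(t)$ has principal curvatures
$$
\kappa_1=\dots=\kappa_{n-1}=k=\frac{\coth f}{(1+f'^2)^{1/2}},\qquad \kappa_n=-\frac{f''}{(1+f'^2)^{3/2}}.
$$
Since $S_{r+1}=\binom{n-1}{r}k^r(qk+\kappa_n)$, it is $r$-minimal exactly when
\begin{equation}\label{ode}
f''=q\,(1+f'^2)\coth f.
\end{equation}
This equation is studied in \cite{ENS} and, for $r=0$, by Pierre B\'erard and Ricardo Sa Earp \cite{BS}. We solve it by the classical device of taking the angle of the tangent as parameter.

\begin{thm}\label{rotational}
Apart from slices, and up to vertical translation, the complete connected $r$-minimal hypersurfaces of revolution about the axis are:
\begin{itemize}
\item[a)] if $n=r+1$, the cylinders $\rho={\rm const}$;
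\item[b)] if $n>r+1$, the embedded annuli $\Ma=\{\rho=f_a(t),\ |t|<L(a)\}$, $a>0$, called $r$-catenoids. Here $f_a$ is even, has minimum $f_a(0)=a$, and tends to infinity at $\pm L(a)$. The distance $2L(a)$ between the two asymptotic spheres increases with $a$ from $0$ to $\pi/q$. Two distinct profiles meet at exactly two points, symmetric about $t=0$.
\end{itemize}
\end{thm}

\begin{proof}
A hypersurface of revolution $M$ that is not a slice has a point off the axis with non-horizontal tangent space. Near it, $M$ is given by a solution of \eqref{ode}. By completeness and uniqueness for the Cauchy problem, the profile of $M$ follows the maximal positive solution throughout its interval of definition.

If $q=0$, this solution is affine. It must be constant, for otherwise it reaches the axis and produces a conical singularity. This gives a).

If $q>0$, consider for $a>0$ the curve
\begin{equation}\label{curve}
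\sinh\rho(\theta)=\frac{\sinh a}{(\cos\theta)^{1/q}},\qquad t(\theta)=\frac1q\int_0^\theta\tanh\rho(\varphi)\,d\varphi,\qquad |\theta|<\frac\pi2.
\end{equation}
Along it, $d\rho/dt=\tan\theta$ and $d\theta/dt=q\coth\rho$. Hence it is the graph of an even solution $f_a$ of \eqref{ode}, with minimum $a$. Since $\rho\to\infty$ at both ends, it generates a complete hypersurface $\Ma$. Any Cauchy data $(f,f')=(\rho,\tan\theta)$ with $\rho>0$ occur in \eqref{curve} for some $a$, so $M$ is a vertical translate of some $\Ma$.

In $L(a)=\frac1q\int_0^{\pi/2}\tanh\rho(\varphi)\,d\varphi$, the integrand increases with $a$ from $0$ to $1$. Thus $L$ increases from $0$ to $\pi/(2q)$. Finally, let $a<b$. Then $f_a-f_b$ is negative at $0$ and tends to $+\infty$ at $L(a)$. At any positive zero, the first formula in \eqref{curve} gives $f_a'>f_b'$. So there is exactly one positive zero.
\end{proof}

The rest of this section serves only the compact problem. Let $q>0$, and set $f_a(t)=+\infty$ for $|t|\geq L(a)$. Then $f_a(t)\in(0,+\infty]$ is continuous in $(a,t)$, and smooth where it is finite. The next statement is proved in \cite{ENS} when $q\geq1$ or $t_0$ is small enough, and is asked there in general.

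\begin{prop}\label{minimum}
For each $t_0\in(0,\frac{\pi}{2q})$, the function $a\mapsto f_a(t_0)$ has a finite minimum $m_0$, attained at a single point $a_0$.
\end{prop}

\begin{proof}
The minimum exists because $f_a(t_0)$ exceeds $a$, is infinite for small $a$ and is finite for large $a$. For $0<a<m_0$, let $\lambda(a)>0$ be the height at which $f_a=m_0$. Then $\lambda(a)\leq t_0$, with equality at every minimizer. So it suffices to show that $\lambda$ has at most one critical point. With $Y=\sinh m_0/\sinh a$, the substitution $y=(\cos\varphi)^{-1/q}$ in \eqref{curve} gives
$$
\lambda(a)=\int_1^Y\frac{\sinh a}{\sqrt{1+y^2\sinh^2a}}\,\frac{dy}{\sqrt{y^{2q}-1}}.
$$
The $a$-derivative of the first factor is $\omega=\cosh a\,(1+y^2\sinh^2a)^{-3/2}$, and $\int_1^Y\omega\,dy=\coth a\tanh m_0-1$. The upper limit contributes $-\coth a\tanh m_0/\sqrt{Y^{2q}-1}$ to $\lambda'$. Therefore
$$
\sqrt{Y^{2q}-1}\;\lambda'(a)=-1+\int_1^Y\left(\sqrt{\frac{Y^{2q}-1}{y^{2q}-1}}-1\right)\omega\,dy.
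$$
Both $Y$ and $\omega$ (for $y\geq1$) are strictly decreasing in $a$, and the integrand is positive. Hence the right side is strictly decreasing and vanishes at most once.
\end{proof}

\section{Uniqueness Results}

From now on $1\leq r<n-1$. We begin with the tangency principle of \cite{HL1,FS}, which rests on the following instance of G\aa rding's theory of hyperbolic polynomials \cite{G}.

The polynomial $z\mapsto S_{r+1}(\kappa_1-z,\dots,\kappa_n-z)$ is a constant multiple of the $(n-r-1)$-th derivative of $\prod_i(z-\kappa_i)$. By Rolle's theorem its roots are real. We call them $\mu_1(\kappa)\leq\dots\leq\mu_{r+1}(\kappa)$. They are continuous symmetric functions of $\kappa$.

\begin{lem}\label{roots}
Each $\mu_j$ is nondecreasing in each $\kappa_i$. If $\mu_j(\kappa)=0$ and $S_{r+2}(\kappa)\neq0$, then this root is simple, all $\partial_i\mu_j(\kappa)$ are positive, and all $\partial_iS_{r+1}(\kappa)$ are nonzero and of one sign.
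\end{lem}

\begin{proof}
If the $\kappa_i$ are distinct, a critical point $z$ of $\prod_i(z-\kappa_i)$ satisfies $\sum_i(z-\kappa_i)^{-1}=0$, and implicit differentiation gives $\partial z/\partial\kappa_i>0$. Monotonicity follows by iteration and continuity.

Next, for any list of $m$ real numbers $\kappa_i$,
\begin{equation}\label{gap}
S_r=S_{r+1}=0\quad\Longrightarrow\quad S_{r+2}=0.
\end{equation}
This is trivial if $m<r+2$. Otherwise, the $(m-r-2)$-th derivative $G$ of $\prod_i(z+\kappa_i)$ has real roots $z_l$, and $G(0),G'(0),G''(0)$ are positive multiples of $S_{r+2},S_{r+1},S_r$. A failure of \eqref{gap} would give $0=(G'/G)'(0)=-\sum_l z_l^{-2}<0$.

Now let $S_{r+1}(\kappa)=0\neq S_{r+2}(\kappa)$. Write $\kappa|i$ for $\kappa$ with $\kappa_i$ omitted, so that $S_l(\kappa)=S_l(\kappa|i)+\kappa_iS_{l-1}(\kappa|i)$. If $\partial_iS_{r+1}(\kappa)=S_r(\kappa|i)$ vanished, so would $S_{r+1}(\kappa|i)$, then $S_{r+2}(\kappa|i)$ by \eqref{gap}, and then $S_{r+2}(\kappa)$. Thus $\partial_iS_{r+1}(\kappa)\neq0$. Also $\sum_i\partial_iS_{r+1}=(n-r)S_r\neq0$ at $\kappa$, by \eqref{gap}. So the root is simple, and
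$$
0\leq\partial_i\mu_j(\kappa)=\frac{\partial_iS_{r+1}(\kappa)}{(n-r)S_r(\kappa)}\neq0.\qedhere
$$
\end{proof}

At a point of an oriented $r$-minimal hypersurface, call {\em leaf number} the least $j$ with $\mu_j(\kappa)=0$. On a connected hypersurface with $H_{r+2}\neq0$ it is constant, because the root is simple. It is preserved by ambient isometries, provided the normal is carried along.

\begin{lem}[Tangency principle]\label{tangency}
Let $\Sigma$ and $\widetilde\Sigma$ be $r$-minimal hypersurfaces through $p$ with the same normal at $p$, where $p$ may be a boundary point of $\Sigma$. Suppose that, near $p$, $\Sigma$ lies on the side of $\widetilde\Sigma$ to which the normal points. Suppose also that at $p$ we have $\widetilde H_{r+2}\neq0$ and the leaf numbers satisfy $\tilde\jmath\leq j$. Then $\Sigma\subset\widetilde\Sigma$ near $p$.
\end{lem}

\begin{proof}
In coordinates centered at $p$, write the hypersurfaces as graphs of functions $u\geq\tilde u$, with upward normals. The function $w=u-\tilde u\geq0$ vanishes at $0$ with its gradient. So $D^2w(0)$ is nonnegative on a half-space of directions, and hence on all directions. At $p$ the induced metrics agree, and the second fundamental forms differ by a positive multiple of $D^2w(0)$. Thus the ordered principal curvatures satisfy $\kappa_i\geq\tilde\kappa_i$, and
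$$
0=\mu_{\tilde\jmath}(\tilde\kappa)\leq\mu_{\tilde\jmath}(\kappa)\leq\mu_j(\kappa)=0.
$$
By Lemma \ref{roots} this forces $\kappa=\tilde\kappa$. Taking traces, we get $D^2w(0)=0$.

So $u$ and $\tilde u$ solve the equation $S_{r+1}=0$ and have the same $2$-jet at $0$. Subtracting the two equations, we obtain a homogeneous linear equation for $w$ with continuous coefficients. In a basis of principal directions, its leading matrix at $0$ is a positive multiple of ${\rm diag}(\partial_iS_{r+1}(\tilde\kappa))$, which is definite by Lemma \ref{roots}. By Hopf's principle, $w=0$ near $0$.
\end{proof}

The first application is the compact theorem. As in \cite{HL2} and \cite{ENS}, we shrink catenoids onto the hypersurface. Approaching the contact from smaller values of $a$ makes it tangential even at the boundary, so there is only one case to consider.

\begin{thm}\label{compact}
Let $t_0$, $m_0$, $a_0$ be as in Proposition \ref{minimum}. Let $M$ be a compact, connected, embedded $r$-minimal hypersurface whose boundary lies in the union of the two discs $\{\rho\leq m_0,\ t=\pm t_0\}$ and meets both. Then $M={\mathcal M}_{a_0}(r)\cap\{|t|\leq t_0\}$.
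\end{thm}

\begin{proof}
Consider $g_a=\rho-f_a(t):M\to[-\infty,\infty)$. For every $a$ we have $g_a\leq0$ on $\partial M$. For large $a$ this holds on all of $M$. For small $a$ it does not, because $M$ meets $\{t=0\}$ off the axis (a point cannot disconnect $M$). Let $a>0$ be the least value with $g_a\leq0$ on $M$. For $b<a$, the function $g_b$ has a positive interior maximum, where $dg_b=0$. Letting $b\nearrow a$, we find a point of $M$ where $g_a=0$ and $dg_a=0$.

The set of such points is closed, and at each of them $M$ is tangent to $\Ma$ from the side of the axis. The curvatures of $\Ma$ are $(k,\dots,k,-qk)$ with $k>0$. For them $S_{r+2}=\binom{n-1}{r+1}k^{r+2}\big(\frac{n-r-2}{r+2}-q\big)<0$, and the $\mu_j$ are the roots of $z(k-z)^r$, so the leaf number is $1$. By Lemma \ref{tangency} the set is also open. Hence $M\subset\Ma$. The boundary condition now gives $f_a(t_0)\leq m_0$, so $a=a_0$, and $M$ is the part of $\Ma$ bounded by its two spheres at heights $\pm t_0$.
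\end{proof}

We come to the main result.

\begin{thm}\label{schoen}
Let $1\leq r<n-1$, and let $M\subset\h^n\times\R$ be a complete, connected, embedded hypersurface with $H_{r+1}=0$ and $H_{r+2}\neq0$ everywhere. If $M$ has two ends, each a vertical graph whose asymptotic boundary is a copy of $\partial_\infty\h^n$, then an ambient isometry takes $M$ to some $\Ma$.
\end{thm}

We first attach a compact set to $M$. Let $B$, $u_\pm$, $h_\pm$ be as in Section 1. At a local extremum of $t|_M$, the principal curvatures would be all $\geq0$ or all $\leq0$. Since $S_{r+1}=0$, at most $r$ of them would be nonzero, contradicting $S_{r+2}\neq0$. So $t|_M$ has no extremum, and therefore $h_-<t<h_+$ on $M$. After a vertical translation, $h_\pm=\pm h$ with $h>0$. Fix $c\in(0,h)$ so close to $h$ that $|t|<c$ on $M\cap(\overline B\times\R)$, $u_-<c$ and $u_+>-c$.

Being connected and properly embedded, $M$ is the common boundary of the two components of its complement. Let $W$ be the closure of the component containing $\{t\geq h\}$, and orient $M$ towards $W$. Outside $B\times\R$, the set $W$ is $\{t\geq u_+\}\cup\{t\leq u_-\}$. Hence
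$$
K=W\cap\{|t|\leq c\}
$$
is compact and nonempty. Moreover,
\begin{equation}\label{epigraph}
W\cap\{t\geq c\}=\{(x,t):t\geq v(x)\},
\end{equation}
where $v=c$ on $B$ and $v=\max(u_+,c)$ elsewhere. The function $v$ is continuous and tends to $h$ at infinity. There is a similar description of $W\cap\{t\leq-c\}$.

We orient each isometric image of $M$ towards the corresponding image of $W$. All these hypersurfaces have the same constant leaf number, so the curvature hypotheses of Lemma \ref{tangency} hold for any two of them.

\begin{lem}\label{ends}
Let $D$ be an open half-space of $\h^n$, and let $*$ denote the reflection in $\partial D$, or in $\partial D\times\R$. If $(K\cap(D\times\R))^*\subset W$, then $(W\cap(D\times\R))^*\subset W$.
\end{lem}

\begin{proof}
We treat the part $t\geq c$; the part $t\leq-c$ is handled in the same way. By \eqref{epigraph}, we must show that $v(x^*)-v(x)\leq0$ on $D$. This difference vanishes on $\partial D$ and at infinity. If it is positive somewhere, it has a maximum $m>0$, attained on a compact set $C\subset D$.

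Let $x\in C$. Then $v(x^*)>c$, so $(x^*,c)\notin W$. By hypothesis $(x,c)\notin K$, that is, $v(x)>c$. Thus, near $x$, the graph of $y\mapsto v(y^*)$ is a piece of $M^*$, and the graph of $v+m$ is a piece of a vertical translate of $M$. Both are oriented towards the region above them, and the second touches the first from above. By Lemma \ref{tangency} they coincide near $x$. So $C$ is open as well as compact, which is impossible in $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{schoen}]
Let $\gamma$ be a geodesic of $\h^n$.

\medskip
\noindent{\bf Claim.} {\em $M$ is symmetric about some vertical hyperplane orthogonal to $\gamma$.}
\medskip

Fix a vertical hyperplane $P$ orthogonal to $\gamma$. Give coordinates $(s,\xi)\in\R\times P$ to the image of $\xi$ under the hyperbolic translation of length $s$ along $\gamma$. The vertical hyperplanes orthogonal to $\gamma$ are the sets $\{s=\tau\}$, the field $\partial_s$ is orthogonal to them, and the reflections in them are $R_\tau(s,\xi)=(2\tau-s,\xi)$. Call $\tau$ {\em good} if
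$$
R_\tau(W\cap\{s>\tau\})\subset W,
$$
and {\em bad} otherwise. By Lemma \ref{ends}, every $\tau\geq\max_Ks$ is good. Every $\tau<\min_Ks$ is bad, since then $R_\tau(K)$ misses $W$. Let $\beta$ be the supremum of the bad values, and write $*$ for $R_\beta$. As $W$ is closed, $\beta$ is good:
\begin{equation}\label{good}
W^*\cap\{s\leq\beta\}\subset W.
\end{equation}
Let $Z$ be the set of points of $M\cap M^*$ at which the two normals agree. It is closed, and $Z^*=Z$. We show that it is nonempty and open in $M$.

\smallskip
{\em $Z$ is nonempty.} Take bad values $\tau_i\nearrow\beta$. By Lemma \ref{ends} there are points $p_i\in K$ with $s(p_i)>\tau_i$ and $R_{\tau_i}(p_i)\notin W$. A subsequence converges to some $p\in K$ with $s(p)\geq\beta$. The point $p^*$ lies in $W$ by \eqref{good}, and is a limit of points outside $W$. So $p^*\in M$.

If $s(p)>\beta$, then $W^*\subset W$ near $p^*$, and $p^*\in W^*\cap\partial W$. Hence the boundaries of the two regions touch at $p^*$ with the same inner normal, that is, $p^*\in Z$.

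If $s(p)=\beta$, write $W=\{\phi\geq0\}$ near $p=p^*$, with $d\phi\neq0$. From $\phi(p_i)\geq0>\phi(R_{\tau_i}(p_i))$ and the mean value theorem, we get $\partial_s\phi(p)\geq0$. If the inequality were strict, the points just beyond $p$ on its $s$-line would lie in $W$ and their reflections would not, contrary to \eqref{good}. So the normal at $p$ is orthogonal to $\partial_s$. It is therefore fixed by the reflection, and $p\in Z$.

\smallskip
{\em $Z$ is open in $M$.} We show that $M=M^*$ near any $p\in Z$. By symmetry we may assume $s(p)\leq\beta$. If $s(p)<\beta$, apply \eqref{good} and Lemma \ref{tangency} to $M^*$ and $M$. If $s(p)=\beta$, the common normal is fixed by the reflection, so $M$ and $M^*$ are orthogonal to $\{s=\beta\}$ at $p$. Near $p$, their parts in $\{s\leq\beta\}$ are then graphs over the same half-ball. By \eqref{good} and Lemma \ref{tangency}, applied to $M^*\cap\{s\leq\beta\}$ and $M$, these parts coincide. Reflecting, so do the parts in $\{s\geq\beta\}$.

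\smallskip
Since $M$ is connected, $Z=M$. Thus $M\subset M^*$, so $M=M^*$, and the Claim is proved.

\medskip
The projection of $K$ to $\h^n$ lies in a unique closed ball of least radius, because squared distance functions on $\h^n$ are strictly convex. Let $o$ be its center. A reflection in a vertical hyperplane that preserves $M$ also preserves $W$ and $K$, and so fixes $\{o\}\times\R$. Applying the Claim to the geodesics through $o$, we see that every vertical hyperplane containing $\{o\}\times\R$ is a hyperplane of symmetry of $M$. The reflections in these hyperplanes generate $O(n)$, so $M$ is rotational. It is not a slice, and by Theorem \ref{rotational} it is an $r$-catenoid.
\end{proof}

\end{document}
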